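\documentclass[a4paper,11pt]{article}
\usepackage[scale={0.78,0.88},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\pP}{\mathsf{P}}
\newcommand{\pN}{\mathsf{N}}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Leb}{Leb}

\title{\bf When are predictions from type G Mat\'ern fields\\ asymptotically Gaussian?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\begin{minipage}{0.9\textwidth}
\noindent{\bf Abstract:}
Bolin and Wallin showed that the predictive distributions of the simplest of their four type G random fields become Gaussian as the number $n$ of observations grows. We prove the optimal form of this result and treat the other three constructions. For symmetric type G$_1$ fields, the expected total variation distance to a Gaussian law is at most $c_*/(n-1)$ for every mixing distribution, covariance and design, and the constant $c_*\approx0.220$ is best possible. Skewness and measurement noise are covered through an effective sample size. The extension to type G$_2$ fields holds for all designs exactly when the entrywise square of the inverse dependence matrix is non-singular. For type G$_3$ and G$_4$ fields we prove a converse: the predictive distributions stay away from all Gaussian laws under increasing-domain sampling and, for normal inverse Gaussian noise, under quasi-uniform infill sampling. For symmetric noise with a Gaussian component, infill sampling restores the Gaussian limit.

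\vspace{0.3cm}\noindent{\bf Key words:}
Kriging; L\'evy noise; Mat\'ern covariances; Non-Gaussian models; Predictive distributions.
\end{minipage}\end{center}

\section{Introduction}
A main reason for using non-Gaussian random fields in geostatistics is the hope of improving on the predictive distributions given by kriging. It is therefore important to know whether the non-Gaussian features of a model survive conditioning on a large data set. Two widely used classes are Gaussian fields with a random variance \citep{roislien,bankestad,delloro} and solutions to stochastic partial differential equations (SPDEs) with L\'evy noise \citep{bolin14,wallin,ngme}.

\citet{bw} placed both classes in a hierarchy of multivariate Mat\'ern fields, of types G$_1$ to G$_4$. Their Theorem~1 says that the predictive distribution of a univariate symmetric type G$_1$ model has a Gaussian limit, if the mixing variable has a bounded density and mean one, and the data satisfy four convergence conditions. No rate is given. They also state, without proof, that the result carries over to multivariate type G$_1$ and G$_2$ fields, and that type G$_3$ and G$_4$ fields do not share the defect. The last claim is a principal argument for using these more expensive models.

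Rates are known for special mixing distributions. An inverse gamma variance gives Student's $t$ predictions, whose distance to the standard normal law was bounded sharply by \citet{pinelis}. For smooth priors in regular parametric models, \citet{komaki} identified the term of order $1/n$ that separates a Bayesian predictive density from a plug-in density. For transformed Gaussian fields, \citet{bevilacqua} recently found the infill limit of the unconditional law of the standardised prediction error. We know of no earlier result showing that conditional laws of L\'evy-driven Mat\'ern fields remain non-Gaussian as data accumulate.

This work makes three contributions. First, we replace the limit theorem by a finite-sample bound that has the optimal constant and needs no assumption on the mixing distribution or the design. Second, we allow for skewness and measurement noise, and determine when the extension to type G$_2$ fields is true, which it is not always. Third, we prove a converse for type G$_3$ and G$_4$ fields, uniformly over large classes of designs, and show that it fails under infill sampling if the noise has a Gaussian component.

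Section~\ref{sec:model} defines the models. Section~\ref{sec:global} treats types G$_1$ and G$_2$, and Section~\ref{sec:levy} types G$_3$ and G$_4$. A discussion follows in Section~\ref{sec:disc}, and all proofs are collected in Appendix~\ref{sec:proofs}.

\section{Type G Mat\'ern-SPDE fields and their predictive distributions}\label{sec:model}
For $k=1,\dots,p$, let $\cL_k=(\kappa_k^2-\Delta)^{\alpha_k/2}$ on $\R^d$, where $\kappa_k>0$ and $\alpha_k>d/2$. In terms of the heat kernel $p_t$, its Green function is
\begin{equation}\label{eq:green}
G_k=\frac1{\Gamma(\alpha_k/2)}\int_0^\infty t^{\alpha_k/2-1}e^{-\kappa_k^2t}p_t\md t .
\end{equation}
This function is positive and belongs to $L^1\cap L^2$. Away from the origin it is smooth, and its derivatives decay exponentially at every rate below $\kappa_k$. The fields of \citet{bw} are
$$
x_k(s)=\sum_{j=1}^pR_{kj}\int G_k(s-t)\,\mathcal M_j(\mathrm dt),
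$$
where the invertible matrix $R$ is the inverse of their dependence matrix, up to a scaling of the rows. Given random measures $V=(V_1,\dots,V_p)$, the $\mathcal M_j$ are independent Gaussian noises with $\mathcal M_j(A)\sim\pN(\mu_j\{V_j(A)-|A|\},V_j(A))$. The field is called symmetric if $\mu=0$.

For type G$_1$, $V_j=v\Leb$ with one random variable $v>0$. For type G$_2$, $V_j=v_j\Leb$ with independent $v_j>0$. We do not need these variables to be infinitely divisible or integrable. For types G$_3$ and G$_4$, each $V_j$ is independently scattered \citep{rajput}, with $\E V_j(A)=|A|$ and
$$
\E e^{-tV_j(A)}=e^{-|A|\Psi_j(t)},\qquad \Psi_j(t)=b_jt+\int_0^\infty(1-e^{-tw})\,\Pi_j(\mathrm dw).
$$
Thus $V_j$ is $b_j\Leb$ plus atoms whose locations and weights form a Poisson process with intensity $\Leb\otimes\Pi_j$. The $V_j$ are equal for type G$_3$ and independent for type G$_4$. The noise has a Gaussian component if $b_j>0$, and it is normal inverse Gaussian (NIG) if $\Psi_j(t)=\sqrt{\eta_j}(\sqrt{\eta_j+2t}-\sqrt{\eta_j})$.

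A \emph{design} is a list of distinct pairs $(k_i,s_i)$, $i=0,\dots,n$. We predict $y_0=x_{k_0}(s_0)$ from $y=(y_1,\dots,y_n)$, where $y_i=x_{k_i}(s_i)+\varepsilon_i$ with independent errors $\varepsilon_i\sim\pN(0,\sigma_{k_i}^2)$. The observations are \emph{exact} if all $\sigma_k=0$. For $\lambda=(\lambda_0,\dots,\lambda_n)$, define $\R^p$-valued functions by $u_{\lambda,k}=\sum_{i:k_i=k}\lambda_iG_k(\cdot-s_i)$ and $h_\lambda=R^\top u_\lambda$. Given $V$,
\begin{equation}\label{eq:cond}
\sum_{i=0}^n\lambda_iy_i\sim\pN\Big(\sum_j\mu_j\int h_{\lambda,j}\md(V_j-\Leb),\ \|\lambda\|_V^2\Big),\quad
\|\lambda\|_V^2=\sum_j\int|h_{\lambda,j}|^2\md V_j+\sum_{i=1}^n\sigma_{k_i}^2|\lambda_i|^2 .
\end{equation}
Given $(V,y)$, the target is therefore Gaussian with variance $\tau^2(V)=\min_{\lambda_0=1}\|\lambda\|_V^2$. The predictive distribution $P_y$, the law of $y_0$ given $y$, is the posterior mixture of these laws. With $\TV(P,Q)=\sup_A|P(A)-Q(A)|$, we measure its departure from Gaussianity by
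$$
D=\inf_Q\TV(P_y,Q),\qquad D_0=\inf_Q\sup_{I\text{ interval}}|P_y(I)-Q(I)|\le D,
$$
where $Q$ ranges over all Gaussian laws, including point masses.

\section{Fields with spatially constant mixing}\label{sec:global}
We begin with the setting of the theorem of \citet{bw}, and then turn to the full type G$_1$ and G$_2$ models.

\subsection{The optimal bound for the type G$_1$ model}
For a symmetric type G$_1$ field with exact observations, $(y_0,y)\mid v\sim\pN(0,vC)$. In this subsection, $C$ may be any positive definite matrix, and the law $\pi$ of $v$ may be any distribution on $(0,\infty)$. Let $m_n$ and $\tau_n^2$ be the kriging predictor and variance under $C$. Let $C_n$ be the block of $C$ corresponding to $y$, and put $q_n=y^\top C_n^{-1}y/n$. Then
\begin{equation}\label{eq:post}
P_y=\int\pN(m_n,v\tau_n^2)\,\pi(\mathrm dv\mid y),\qquad \pi(\mathrm dv\mid y)\propto e^{-\frac n2(\log v+q_n/v)}\,\pi(\mathrm dv).
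\end{equation}
Let $H_2(z)=z^2-1$, $H_4(z)=z^4-6z^2+3$ and $Z\sim\pN(0,1)$, and define
$$
c_*=\tfrac18\min_{a\in\R}\E|H_4(Z)+aH_2(Z)| .
$$
Let $a_*$ be a minimiser and set $b_*=a_*/2-1$. Numerically, $c_*\approx0.220$ and $b_*\approx0.271$.

\begin{theorem}\label{thm:sharp}
Let $\hat v=\E(v^{-b_*}\mid y)^{-1/b_*}$. For every $\pi$, every $C$ and every $n\ge2$,
\begin{equation}\label{eq:sharp}
\E D\le\E\,\TV\{P_y,\pN(m_n,\hat v\tau_n^2)\}\le\frac{c_*}{n-1}.
\end{equation}
If $\pi$ is absolutely continuous, then $n\E D\to c_*$ as $n\to\infty$.
\end{theorem}

With 25 observations, the expected distance to a Gaussian law is thus below $0.01$, however the mixing distribution is chosen. The model may also be applied to data that it did not generate, and the next result covers this case.

\begin{theorem}\label{thm:data}
Let $P_y$ be computed by \eqref{eq:post} from any sequence of data vectors with $q_n\to q\in(0,\infty)$.
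\begin{enumerate}
\item[(a)] $\TV\{P_y,\pN(m_n,q\tau_n^2)\}\to0$ if and only if $q\in\supp\pi$.
\item[(b)] Suppose that $\pi$ has a density, that $q$ is a Lebesgue point at which the density is positive, and that $q_n-q=O(n^{-1/2})$. Then $nD\to c_*$.
\end{enumerate}
\end{theorem}

If $q_n$, $m_n$ and $\tau_n^2$ converge in probability, part (a) applied along subsequences gives the conclusion of \citet[Theorem~1]{bw}, without their conditions on the density and mean of $v$ or on the variance of $q_n$. (The proof also covers the degenerate limit $q=0\in\supp\pi$.) The support condition is used implicitly in their proof, and part (a) shows that it is the only condition on $\pi$ that matters.

\subsection{Skewness, measurement noise, and the type G$_2$ model}
With measurement noise, nearby observations carry little additional information about $v$. Let $n_k$ be the number of observations of $x_k$, and let $K_k$ be the matrix with entries $(G_k*G_k)(s_i-s_l)$ over their sites. Define the effective sample size
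$$
N_k=\tr\{K_k^2(K_k+\sigma_k^2I)^{-2}\}.
$$
For exact observations $N_k=n_k$. If the distances between the sites are bounded below, the eigenvalues of $K_k$ are bounded above, and $N_k$ is of order $n_k$. We write $R\circ R$ for the matrix with entries $R_{kj}^2$.

\begin{theorem}\label{thm:g2}
\begin{enumerate}
\item[(a)] Consider a type G$_1$ field and let $N=\max_kN_k$, or a type G$_2$ field with $R\circ R$ non-singular and let $N=\min_kN_k$. For every $\epsilon>0$ there is a constant $C$ such that $\pP(ND>C)\le\epsilon$ for all designs.
\item[(b)] Consider a symmetric type G$_2$ field with absolutely continuous mixing variables and exact observations. If $R\circ R$ is singular, there is a sequence of designs with $\min_kn_k\to\infty$ and $\liminf\E D>0$.
\end{enumerate}
\end{theorem}

In the designs of part (b), different variables are observed at different sites. The data then reveal the realised variances but not the realised cross-correlations.

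\begin{example}
In the bivariate parametrisation of \citet{bw}, with rotation angle $\theta$ and dependence parameter $\rho$, the matrix $R\circ R$ is singular exactly when $\cos2\theta+\rho\sin2\theta=0$. Part (a) thus covers all triangular models, whereas $\rho=0$, $\theta=\pi/4$ is an exception.
\end{example}

\section{Fields driven by L\'evy noise}\label{sec:levy}
We now consider types G$_3$ and G$_4$. The variable $x_{k_0}$ is non-Gaussian precisely when
\begin{equation}\label{eq:nong}
R_{k_0j}\ne0\quad\text{and}\quad\Pi_j\ne0\quad\text{for some }j.
\end{equation}
For a design, let $r=\min_{i\ge1}|s_i-s_0|$. We call the design $\delta$-separated if any two sites at which the same variable is observed are at least $\delta$ apart.

\begin{theorem}\label{thm:levy}
Consider a type G$_3$ or G$_4$ field, fix $k_0$ satisfying \eqref{eq:nong}, and fix $\delta\in(0,1)$. In each of the following cases, for every $\epsilon>0$ there is a $c>0$ such that
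$$
\pP(D_0\ge c)\ge1-\epsilon
$$
for all $n$ and all designs in the stated class.
\begin{enumerate}
\item[(i)] \emph{Increasing domain.} The designs are $\delta$-separated with $r\ge\delta$. Either all $\sigma_k>0$, or there are $C,\beta>0$ with $\pP\{V_l([0,1]^d)\le w\}\le Cw^\beta$ for all $l$ and $w>0$.
\item[(ii)] \emph{Arbitrary sites away from the target.} The designs satisfy $r\ge\delta$. Either all $b_l>0$, or all $\alpha_k$ are even integers and there is a $\beta>0$ with $\Psi_l(t)\ge t^\beta$ for all $l$ and all large $t$.
\item[(iii)] \emph{Infill.} The noise is NIG and the observations are exact. The designs are $\delta r$-separated with $0<r\le1$, and every point of the ball $B(s_0,\delta)$ lies within $r/\delta$ of a site at which $x_{k_0}$ is observed.
\end{enumerate}
\end{theorem}

Since $D_0$ is invariant under affine maps, no centring and scaling of $P_y$ can produce a non-degenerate Gaussian limit, even in the weak sense. With measurement noise, case (i) holds for every mixing distribution. With exact observations, it holds whenever the mixing variables have bounded densities, which is the hypothesis that gave the Gaussian limit for type G$_1$ in \citet{bw}. Their NIG models with even $\alpha_k$ satisfy the conditions on the field in all three cases.

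The idea of the proof is that the data cannot rule out any fixed number of additional atoms of $V$ near $s_0$. Enough such atoms make $\tau^2(V)$ arbitrarily large, and a mixture with components of arbitrarily large variance is not Gaussian. Some condition on the noise is needed when the observations are exact.

\begin{example}
Let $d=p=1$, $\alpha_1=2$, $\mu=0$, $b_1=0$ and $\Pi_1$ be finite, and observe exactly at $s_1,s_2,s_3$, where $s_1<s_0<s_2<s_3$. With positive probability $V$ has no atom in $[s_1,s_3]$. Then $x''=\kappa_1^2x$ on this interval, so the data satisfy a linear relation which otherwise has probability zero. On this event $P_y$ is a point mass, and $D_0=0$.
\end{example}

Nor does case (iii) extend to all L\'evy noises. The following result gives a Gaussian limit for type G$_3$ and G$_4$ fields.

\begin{theorem}\label{thm:drift}
Consider a symmetric type G$_3$ or G$_4$ field with all $b_l>0$, observed exactly at the first $n$ terms of a fixed sequence $(k_i,s_i)$. Let $Q_y$ be the predictive distribution of the Gaussian model with $V_l=b_l\Leb$. If $s_0$ is a limit point of the sites at which $x_{k_0}$ is observed, then $\E\,\TV(P_y,Q_y)\to0$.

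In particular, if $p=1$ and $\Pi_1\neq0$, then $D\to0$ in probability if and only if $s_0$ is a limit point of the sites.
\end{theorem}

\section{Discussion}\label{sec:disc}
The results quantify the difference between the four constructions. A spatially constant random variance changes the shape of the predictive distribution by an amount of order $1/n$, outside an exceptional set of type G$_2$ parameters. L\'evy noise changes it by an amount that does not vanish as the domain grows. Under infill sampling the answer depends on the small-scale behaviour of the noise: NIG predictions remain non-Gaussian, while a Gaussian component takes over from the jumps.

For pure-jump noise the classification is not complete. We have not treated infill sampling for gamma mixing or for highly irregular designs, nor have we proved case (ii) of Theorem~\ref{thm:levy} for such noise when the $\alpha_k$ are not even. Furthermore, the constant $c$ in that theorem comes from a compactness argument, and an explicit value would be useful in applications.

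\appendix
\section{Proofs}\label{sec:proofs}
We take $s_0=0$. The letters $C$ and $c$ denote positive constants that do not depend on the design and may differ between occurrences. We write $\varphi$ and $\bar\Phi$ for the standard normal density and tail function.

\subsection{Proofs for Section~\ref{sec:global}}

\begin{proof}[Proof of Theorem~\ref{thm:data}]
By an affine change of the target we may take $m_n=0$ and $\tau_n=1$.

(a) The function $F_n(v)=\log v+q_n/v$ decreases on $(0,q_n]$, increases on $[q_n,\infty)$, and converges locally uniformly on $(0,\infty)$. Suppose that $q\in\supp\pi$, where $q=0$ is allowed, and let $\epsilon>0$. There are then a compact interval $I\subset(0,\infty)$ near $q$ with $\pi(I)>0$ and a $c>0$ such that $\sup_IF_n+c\le\inf_{|v-q|\ge\epsilon}F_n(v)$ for large $n$. Hence $\pi(|v-q|\ge\epsilon\mid y)\le e^{-cn/2}/\pi(I)\to0$, which gives sufficiency. Conversely, if $P_y\to\pN(0,q)$, then $\E(e^{-t^2v/2}\mid y)\to e^{-t^2q/2}$ for all $t$. The posterior thus converges weakly to the point mass at $q$, and so $q\in\supp\pi$.

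(b) Let $\theta=\log v$ have density $f$, and let $\varphi_\theta$ be the density of $\pN(0,e^\theta)$. With $z=xe^{-\theta/2}$,
\begin{equation}\label{eq:herm}
\partial_\theta\varphi_\theta(x)=\tfrac12H_2(z)\varphi_\theta(x),\qquad
\partial^2_\theta\varphi_\theta(x)=\tfrac14\{H_4(z)+2H_2(z)\}\varphi_\theta(x),
\end{equation}
and the $L^1$ norms of all $\theta$-derivatives are independent of $\theta$. The posterior density of $u=\sqrt n(\theta-\log q_n)$ is proportional to
$$
f_n(u)\exp\{-\tfrac n2(e^{-u/\sqrt n}-1+u/\sqrt n)\},\qquad f_n(u)=f(\log q_n+u/\sqrt n).
$$
The exponential converges locally uniformly to $e^{-u^2/4}$ and is at most $e^{-\min(u^2,|u|)/6}$. By the Lebesgue point property, $f_n\to f(\log q)>0$ in $L^1_{\rm loc}$, and $\int_{-L}^Lf_n\le C(1+L)$ for all $L$ and $n$. Hence all posterior moments of $u$ converge to those of $\pN(0,2)$.

Expand $\varphi_\theta$ in $L^1$ around $\bar\theta=\E(\theta\mid y)$ and rescale by $e^{\bar\theta/2}$. The predictive density becomes $\{1+(H_4+2H_2)/(4n)\}\varphi+o(1/n)$. A Gaussian law within $O(1/n)$ of it has mean $O(1/n)$ and variance $1+O(1/n)$. Its density is then $\{1+(a'z+a''H_2)/(4n)\}\varphi+O(n^{-2})$ in $L^1$, with $a'$ and $a''$ bounded, and every fixed pair $(a',a'')$ arises in this way. Therefore
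$$
nD\to\tfrac18\min_{a,a'}\E|H_4(Z)+aH_2(Z)-a'Z| .
$$
The expectation is convex and even in $a'$, so the limit is $c_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The polynomial $H_4+2H_2$ is negative exactly for $z_-<|z|<z_+$, where $z_\pm^2=2\pm\sqrt3$. The derivative at $a=2$ of the convex function $a\mapsto\E|H_4(Z)+aH_2(Z)|$ is therefore $4\{z_+\varphi(z_+)-z_-\varphi(z_-)\}<0$. Thus $b:=b_*>0$. By \eqref{eq:herm}, $\|(\partial_\theta^2+b\partial_\theta)\varphi_\theta\|_1=2c_*$.

Let $\ell(x)=(e^{-bx}-1+bx)/b^2$, which is the linear-exponential loss of \citet{zellner}. Variation of constants gives, for every $t$,
$$
\varphi_\theta=\varphi_t+\ell'(\theta-t)\,\partial_t\varphi_t+\int_t^\theta\ell'(\theta-w)(\partial_w^2+b\partial_w)\varphi_w\md w ,
$$
and the integral has $L^1$ norm at most $2c_*\ell(\theta-t)$. The value $t=\log\hat v$ solves $\E\{\ell'(\theta-t)\mid y\}=0$, so it minimises the posterior expected loss. The posterior expectations here are finite by \eqref{eq:post}. Averaging over the posterior yields
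$$
\TV\{P_y,\pN(m_n,\hat v\tau_n^2)\}\le c_*\min_t\E\{\ell(\theta-t)\mid y\}.
$$
Whatever $\pi$ is, $X=nq_n/v$ has the $\chi^2_n$ distribution. We bound the minimum by its value at $t=\log(nq_n)-b^{-1}\log\E X^b$. With $g=\log\Gamma$,
$$
\E\,\ell(\theta-t)=\frac{\log\E X^b-b\,\E\log X}{b^2}=\frac{g(\frac n2+b)-g(\frac n2)-bg'(\frac n2)}{b^2}\le\tfrac12g''(\tfrac n2)\le\frac1{n-1},
$$
since $g''(x)=\sum_{i\ge0}(x+i)^{-2}$ is decreasing and at most $1/(x-\frac12)$. This proves \eqref{eq:sharp}.

If $\pi$ has a density, then $v$ is almost surely a Lebesgue point at which the density is positive, and $\sqrt n(q_n-v)$ is tight given $v$. As $D$ depends only on $(n,q_n)$, Theorem~\ref{thm:data}(b) gives $nD\to c_*$ in probability. Fatou's lemma and \eqref{eq:sharp} complete the proof.
\end{proof}

For Theorem~\ref{thm:g2} we identify $V$ with the vector $v=(v_1,\dots,v_p)$, whose entries are equal for type G$_1$. Let $f_{v'}$ be the Gaussian density of $y_0$ given $y$ and mixing vector $v'$, and let $U_v=\{v':|v'_j-v_j|\le v_j/4\text{ for all }j\}$. The next lemma shows that $f_{v'}$ is smooth in $v'$, uniformly in the design. The skewness is handled by the exponential conjugation of \citet{combes}.

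\begin{lemma}\label{lem:smooth}
Let $\mathcal C\subset(0,\infty)^p$ be compact. There is a random variable $Y\ge0$ such that, for $v\in\mathcal C$, we have $\E(Y\mid v)\le C$ and $\sup_{v'\in U_v}\|\nabla^2_{v'}f_{v'}\|_1\le C(1+Y)^2$.
\end{lemma}

\begin{proof}
For complex $z$ with $|z_j-v_j|\le v_j/2$, define on $\mathbb C^{n+1}$
$$
\langle\lambda,\lambda'\rangle_z=\sum_jz_j\int h_{\lambda,j}\overline{h_{\lambda',j}}+\sum_{i\ge1}\sigma_{k_i}^2\lambda_i\overline{\lambda_i'} .
$$
Then $\operatorname{Re}\langle\lambda,\lambda\rangle_z\ge\frac12\|\lambda\|_v^2$ and $|\langle\lambda,\lambda'\rangle_z|\le\frac32\|\lambda\|_v\|\lambda'\|_v$. So there is a unique $\lambda=\lambda(z)$, holomorphic in $z$, with $\lambda_0=1$ and $\langle\lambda,\lambda'\rangle_z=0$ whenever $\lambda'_0=0$. For all $\lambda'$ with $\lambda'_0=1$, the product $\langle\lambda,\lambda'\rangle_z$ has the same value $\tau^2(z)$, which extends the conditional variance holomorphically. Taking $\lambda'=\lambda(z)$ and $\lambda'=\lambda(v)$ gives $\|\lambda(z)\|_v\le3\tau(v)$ and $|\tau^2(z)|\le\frac92\tau^2(v)$.

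For $a\in\R^d$ put $\lambda^a_i=e^{a\cdot s_i}\lambda_i$. For small $a$ we have $e^{a\cdot t}u_\lambda=T_au_{\lambda^a}$ and $e^{-a\cdot t}u_{\lambda^{2a}}=T_{-a}u_{\lambda^a}$. Here $T_a$ is the diagonal Fourier multiplier with entries $\{(\kappa_k^2+|\xi|^2)/(\kappa_k^2+|\xi|^2+2\mathrm ia\cdot\xi-|a|^2)\}^{\alpha_k/2}$, which equal $1+O(|a|)$ uniformly in $\xi$. Since $\lambda_0^{2a}=1$,
$$
\tau^2(z)=\langle\lambda,\lambda^{2a}\rangle_z=\langle\lambda^a,\lambda^a\rangle_z+O(|a|)\|\lambda^a\|_v^2 .
$$
For $|a|\le c$, taking real parts gives $\|\lambda^a\|_v\le C\tau(v)$, and so $\|e^{a\cdot t}h_\lambda\|_2\le C\tau(v)$. Using this in the $2d$ coordinate directions, with the Cauchy--Schwarz inequality, we obtain $\|h_{\lambda(z)}\|_1\le C\tau(v)$.

By \eqref{eq:cond}, the mean of $f_{v'}$ extends to the holomorphic function
$$
m(z)=-\sum_{i\ge1}\lambda_i(z)y_i+\sum_j\mu_j(z_j-1)\int h_{\lambda(z),j},
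$$
and the bounds above give $\E\{|m(z)-y_0|^2\mid v\}\le C\tau^2(v)$. Let $Y$ be the average of $|m(z)-y_0|/\tau(v)$ over the torus $|z_j-v_j|=v_j/2$. By Cauchy's formula, the first and second derivatives of $m$ and $\tau^2$ on $U_v$ are bounded by $CY\tau(v)$ and $C\tau^2(v)$ respectively. Since $\tau^2(v')\ge\frac34\tau^2(v)$ on $U_v$, differentiating the Gaussian density twice proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:g2}]
Let $w=(R\circ R)v$.

(a) As $D\le1$, we may assume that $N$ is large. Given $v$, the observations of $x_k$ have a constant mean and covariance $w_kK_k+\sigma_k^2I$. Diagonalising $K_k$ on the orthogonal complement of the constants gives $n_k-1$ conditionally independent contrasts $\zeta_i\sim\pN(0,w_k\gamma_i+\sigma_k^2)$, with $\gamma_i>0$. Put $a_i=\gamma_i^2/(\gamma_i+\sigma_k^2)^2$. By eigenvalue interlacing, $\sum a_i\ge N_k-1$. The estimator
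$$
\tilde w_k=\frac{\sum_ia_i(\zeta_i^2-\sigma_k^2)/\gamma_i}{\sum_ia_i}
$$
is conditionally unbiased for $w_k$, with variance at most $2(1+w_k)^2/\sum a_i$. For type G$_1$, $v$ is a linear function of any one $w_k$, and for type G$_2$ it is a linear function of $w$. In both cases we get an estimator $\tilde v(y)$ such that
$$
S=\E\{|v-\tilde v|^2/(1+|v|)^2\mid y\}\quad\text{satisfies}\quad\E S\le C/N .
$$

Choose $\mathcal C$, and then $L$, such that with probability at least $1-\epsilon$ we have $v\in\mathcal C$, $Y\le L$, $|\tilde v-v|^2\le L/N$ and $S\le L/N$. Fix such an outcome, and let $v'$ be distributed according to the posterior. For large $N$, $|v'-\tilde v|\ge c(1+|v'|)$ outside $U_v$. So the complement of $U_v$ has posterior mass at most $C/N$, and the posterior conditioned on $U_v$ has variance at most $C/N$. Let $\bar v\in U_v$ be its mean. In the Taylor expansion of $f_{v'}$ around $\bar v$, the linear term averages to zero over $U_v$. Lemma~\ref{lem:smooth} therefore shows that the density of $P_y$ is within $C/N$ of $f_{\bar v}$ in $L^1$.

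(b) Let $\Sigma(v)=R\diag(v)R^\top$, whose diagonal is $w$. If $a\ne0$ is a null vector of $R\circ R$, then $\Sigma(a)$ is non-zero with zero diagonal. So for some $k\ne l$ the linear form $\Sigma_{kl}(v)$ is not a linear function of $w$. As $v$ has a density, $\Sigma_{kl}(v)$ is almost surely non-degenerate given $w$. Let $y_0=x_k(0)$ and $y_1=x_l(s_1)$ with $|s_1|=1$. Since $G_k*G_l>0$, their correlation $\varrho$ given $v$ is also non-degenerate given $w$.

First consider an idealised model in which we additionally observe, for each $j$, a sequence of $\pN(0,w_j\|G_j\|_2^2)$ variables, independent of each other and of $(y_0,y_1)$ given $v$. These sequences determine $w$. By the convergence theorem for $L^1(\R)$-valued martingales, the predictive density based on their first $n$ terms converges in $L^1$ to the density of $y_0$ given $(y_1,w)$. Up to scale, the limit is the mixture over $\varrho\mid w$ of $\pN(\varrho Z,1-\varrho^2)$, where $Z$ is the standardised $y_1$ and is independent of $v$. If this mixture is Gaussian, the growth of its moment generating function forces its variance to be the essential supremum of $1-\varrho^2$ given $w$. The variance is also $Z^2\operatorname{Var}(\varrho\mid w)+\E(1-\varrho^2\mid w)$, and the two agree for at most two values of $Z$. Hence $\E D$ has a positive limit in the idealised model.

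In the actual model, add $n$ observations of each variable at sites whose distances from each other and from the origin tend to infinity. For fixed $n$, Scheff\'e's lemma shows that the law of $(y_0,y)$ converges in total variation to the idealised one. The values of $\E D$ under two joint laws differ by at most three times their total variation distance. It therefore suffices to place the sites, for each $n$, so that this distance is below $1/n$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:levy}}
The proof of Theorem~\ref{thm:levy} rests on the following lemma. To allow for rescaling, it concerns a family of type G$_3$ or G$_4$ prediction problems of the form \eqref{eq:cond} in which the parameters may vary, $\E V_j$ need not be $\Leb$, and constants may be added to the $y_i$. We assume that $\mu$ is bounded over the family, and that the covariance of $y$ given $V$ is almost surely non-singular. The latter holds in Theorem~\ref{thm:levy}, where either all $\sigma_k>0$ or all $V_l$ have full support.

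\begin{lemma}\label{lem:insert}
Fix an index $j$, a ball $B$, an integer $m\ge1$, a compact interval $I\subset(0,\infty)$, and a compact set $\mathcal E\subset L^1(B)$ containing no $C^{m-1}$ function. Assume the following.
\begin{enumerate}
\item[(A)] $\Pi_j(I)$ is bounded away from $0$ and $\infty$ over the family.
\item[(B)] Each problem has a non-random $e\in\mathcal E$ and a $V$-measurable variable $A$, tight over the family, such that
$$
\|h_\lambda\|_{C^m(B)}\le A\|\lambda\|_V\ \text{ if }\lambda_0=0,\qquad
\|h_{\lambda,j}-e\|_{C^m(B)}\le A(1+\|\lambda\|_V)\ \text{ if }\lambda_0=1 .
$$
\item[(C)] There are predictors $\hat y=\hat y(y)$ for which $y_0-\hat y$ is tight over the family.
\end{enumerate}
Then $\pP(D_0<\gamma)\to0$ as $\gamma\to0$, uniformly over the family.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Choose $a$ with $\pP(A>a)\le\epsilon$. By (C) and Markov's inequality, choose $L$ such that $P_y([\hat y-L,\hat y+L])\ge3/4$ with probability at least $1-\epsilon$. For $\gamma<1/4$, let $E_\gamma$ be the set of $y$ for which this inequality holds and $D_0<\gamma$.

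\emph{Step 1: on $E_\gamma$, a large conditional variance is unlikely.} Let $y\in E_\gamma$, and let $\pN(m',s^2)$ be within $\gamma$ of $P_y$ on intervals. It gives mass at least $1/2$ to an interval of length $2L$, so $s\le2L$. Among intervals of a given length, a Gaussian law gives most mass to the one centred at its mean. Thus, for all $z>0$,
$$
2\bar\Phi\Big(\frac z{3L}\Big)\,\pP\{\tau(V)>3L\mid y\}\le\pP(|y_0-m'|>z\mid y)\le\gamma+2\bar\Phi\Big(\frac z{2L}\Big).
$$
Let $F_\gamma=\{(V,y):\tau(V)>3L,\ y\in E_\gamma\}$. Taking $z$ large and then $\gamma$ small shows that $\pP\{(V,y)\in F_\gamma\}\to0$ uniformly as $\gamma\to0$.

\emph{Step 2: added atoms make the conditional variance large.} Independently of $(V,y)$, draw $K$ independent points $(t_i,w_i)$ from the normalised restriction of $\Leb\otimes\Pi_j$ to $B\times I$. Let $V^+$ be obtained by adding these atoms to $V_j$ for type G$_4$, and to all components for type G$_3$.

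Let $\mathcal U$ be the uniform closure of $\{\phi:\|\phi\|_{C^m(B)}\le a(1+3L)\}$. By the Arzel\`a--Ascoli theorem, it is compact and consists of $C^{m-1}$ functions. Hence
$$
c_0=\min_{e\in\mathcal E,\ \phi\in\mathcal U}\frac1{|B|}\int_B\min\{1,(e+\phi)^2\}>0 .
$$
Apply Chebyshev's inequality to the empirical means of $\min\{1,(e+\phi)^2\}$ for $\phi$ in a finite $c_0/8$-net of $\mathcal U$. With probability at least $1-C/K$, we get $\sum_i(e+\phi)^2(t_i)\ge Kc_0/2$ for all $\phi\in\mathcal U$.

Suppose that $A\le a$ and $\tau(V^+)\le3L$. The minimising $\lambda$ has $\|\lambda\|_V\le\|\lambda\|_{V^+}\le3L$. So $h_{\lambda,j}-e\in\mathcal U$ by (B), and $\sum_ih_{\lambda,j}^2(t_i)\le9L^2/\min I$. We can therefore fix $K$ so large that $\pP\{A\le a,\ \tau(V^+)\le3L\}\le\epsilon$ throughout the family.

\emph{Step 3: the data cannot exclude the added atoms.} Let $y^+$ be data generated from $V^+$. The number $M$ of Poisson points of $V_j$ in $B\times I$ has mean $\nu=|B|\Pi_j(I)$. The law of $(V^+,y^+)$ has density $M(M-1)\cdots(M-K+1)/\nu^K$ with respect to that of $(V,y)$. By (A), this density has a bounded second moment. Step~1 and the Cauchy--Schwarz inequality then give $\pP\{(V^+,y^+)\in F_\gamma\}\to0$ uniformly.

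Given $(V,V^+)$, write $y\sim\pN(\xi,\Sigma)$ and $y^+\sim\pN(\xi+\xi',\Sigma+\Sigma')$. For $\lambda_0=0$, write $h_{\lambda,l}(t_i)=g_{il}^\top(\lambda_1,\dots,\lambda_n)$. Then $\xi'=\sum w_i\mu_lg_{il}$ and $\Sigma'=\sum w_ig_{il}g_{il}^\top$, where the sums run over $i\le K$ and the modified components $l$. The first bound in (B) gives $g_{il}^\top\Sigma^{-1}g_{il}\le A^2$. On $\{A\le a\}$, the Kullback--Leibler divergence of the law of $y$ with respect to that of $y^+$ is consequently at most
$$
\tfrac12\{\xi'^\top\Sigma^{-1}\xi'+\tr(\Sigma^{-1}\Sigma')\}\le C .
$$
By the entropy inequality, a set of conditional probability $\pi_+$ for $y^+$ has conditional probability at most $(C+\log2)/\log(1/\pi_+)$ for $y$. It follows that $\pP\{A\le a,\ (V^+,y)\in F_\gamma\}\to0$ uniformly. Combining this with Step~2 gives, uniformly as $\gamma\to0$,
$$
\pP(D_0<\gamma)\le\epsilon+\pP(y\in E_\gamma)\le3\epsilon+\pP\{A\le a,\ (V^+,y)\in F_\gamma\}=3\epsilon+o(1).
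$$
As $\epsilon$ was arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levy}]
We verify the assumptions of Lemma~\ref{lem:insert}, with $j$ from \eqref{eq:nong}, $B=B(0,\delta/4)$ and $m>1+\max_k\alpha_k$. In cases (i) and (ii) the model is fixed, so (A) holds for a suitable $I$, and (C) holds with $\hat y=0$. We take $\mathcal E=\{R_{k_0j}G_{k_0}\}$. The function $G_{k_0}$ is not $C^{m-1}$ near the origin, since its Fourier transform would then be $O(|\xi|^{1-m})$. Let $\phi$ denote $u_\lambda$ with the term $i=0$ removed. In these two cases, (B) follows from
\begin{equation}\label{eq:sampling}
\|\phi\|_{C^m(B)}\le A(\|\lambda\|_V+|\lambda_0|).
\end{equation}
We will also use the exponential Markov inequality
\begin{equation}\label{eq:small}
\pP\{V_l(Q)\le w\}\le\exp\{1-|Q|\Psi_l(1/w)\}.
\end{equation}

\emph{Case (i) with all $\sigma_k>0$.} Separation and the exponential decay of the derivatives of $G_k$ give $\|\phi\|_{C^m(B)}\le C\max_{i\ge1}|\lambda_i|\le C\|\lambda\|_V$.

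\emph{Case (ii) with all $b_l>0$.} Let $\chi$ be smooth, zero on $B(0,\delta/2)$ and one outside $B(0,\delta)$. For $t\in B$ we have $\phi_k(t)=\int\phi_k\,\cL_k\{\chi G_k(t-\cdot)\}$, where $\chi G_k(t-\cdot)$ is a Schwartz function depending smoothly on $t$. Hence $\|\phi\|_{C^m(B)}\le C\|\phi\|_2\le C(\|\lambda\|_V+|\lambda_0|)$.

\emph{Case (ii) with even $\alpha_k$.} By \eqref{eq:small}, $\pP\{V_l(Q)\le|Q|^{2/\beta}\}\le e^{1-1/|Q|}$ for small cubes $Q$. The Borel--Cantelli lemma, applied to the dyadic cubes in $B(0,\delta)$, gives a random $W>0$ such that $V_l\{B(t,\varrho)\}\ge W\varrho^{2d/\beta}$ for all $l$ and all balls in $B(0,\delta)$.

Each $\phi_k$ solves the elliptic differential equation $\cL_k\phi_k=0$ in $B(0,\delta)$. For balls inside this set, the standard interior estimates give $|\nabla^i\phi(t)|\le C\varrho^{-i}\sup_{B(t,\varrho)}|\phi|$ for $i\le m$. Let $S$ be the maximum of $(\delta/2-|t|)^{d/\beta}|\phi(t)|$ over $|t|\le\delta/2$. We may assume that $S>0$. Let it be attained at $t_*$, and put $\varrho=\delta/2-|t_*|$. Then $|\phi|\le2^{d/\beta}|\phi(t_*)|$ on $B(t_*,\varrho/2)$. By the gradient estimate, some component of $R^\top\phi$ has modulus at least $c|\phi(t_*)|$ on all of $B(t_*,c\varrho)$. Thus
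$$
cWS^2\le\sum_l\int(R^\top\phi)_l^2\md V_l\le2\|\lambda\|_V^2+2\lambda_0^2\sum_lR_{k_0l}^2\int G_{k_0}^2\md V_l .
$$
The last sum has finite expectation, and $\|\phi\|_{C^m(B)}\le CS$ by the interior estimates. This proves \eqref{eq:sampling}.

\emph{Case (iii): conditions (A) and (C).} Replace $s_i$ by $s_i/r$ and $y_i$ by $r^{-\alpha_{k_i}}y_i$, which leaves $D_0$ unchanged. Up to additive constants, this gives a problem of the form \eqref{eq:cond} with parameters $r\kappa_k$ and $r^d\mu$, and with variance measures $r^{-2d}V_l(r\,\cdot)$. The new design is $\delta$-separated, and its observation sites are at distance at least one from the origin. The new measures have Laplace exponents
\begin{equation}\label{eq:nig}
\sqrt{\eta_l}\big(\sqrt{\eta_lr^{2d}+2t}-\sqrt{\eta_l}\,r^d\big)\ge\sqrt{2\eta_lt}-\eta_l
\end{equation}
and L\'evy densities $\sqrt{\eta_l/(2\pi)}\,w^{-3/2}e^{-\eta_lr^{2d}w/2}$. So (A) holds with $I=[1,2]$.

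For (C) we use the original coordinates and local polynomial reproduction \citep[cf.][]{wendland}. We may assume that $r$ is small, since otherwise $\hat y=0$ suffices. Take a finite set that is unisolvent for polynomials of degree less than $m$, dilate it by a large constant times $r$, and move each point by at most $r/\delta$ to a site at which $x_{k_0}$ is observed. Interpolation weights depend continuously on the nodes. We thus obtain a $\lambda$ with $\lambda_0=1$ and $\sum|\lambda_i|\le C$ that annihilates these polynomials and involves only sites in $B(0,Cr)$. By Taylor's formula, $\|\sum\lambda_ip_t(\cdot-s_i)\|_1\le C\min\{1,(r^2/t)^{m/2}\}$, and \eqref{eq:green} gives $\|h_\lambda\|_1\le Cr^{\alpha_{k_0}}$. The conditional mean in \eqref{eq:cond} therefore has expected modulus at most $Cr^{\alpha_{k_0}}$. Since $\Psi_l(t)\le\sqrt{2\eta_lt}$,
$$
\E\exp\Big(-t\int h_{\lambda,l}^2\md V_l\Big)\ge\exp\big(-\sqrt{2\eta_lt}\,\|h_{\lambda,l}\|_1\big),
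$$
so $r^{-\alpha_{k_0}}\|\lambda\|_V$ is tight as well. Hence $r^{-\alpha_{k_0}}\sum\lambda_iy_i$ is tight, which is (C).

\emph{Condition (B) in case (iii) and in the remaining part of case (i).} In case (i), put $\omega(z)=\exp(|z|\min_k\kappa_k/2)$ and $\psi=0$. In case (iii), we work with the rescaled problem and its operators and Green functions. We put $\omega(z)=(1+|z|)^{d/2}$, and let $\psi$ have a smooth, even, real, compactly supported Fourier transform equal to one near the origin. In both cases $\omega(z+t)\le\omega(z)\omega(t)$. With $E_k=G_k-\psi*G_k$ and $u=u_\lambda$,
\begin{equation}\label{eq:param}
u_k=\sum_{i:k_i=k}\lambda_iE_k(\cdot-s_i)+\psi*u_k .
\end{equation}
In case (iii), $E_k$ has Fourier transform $(1-\hat\psi)(r^2\kappa_k^2+|\xi|^2)^{-\alpha_k/2}$. It therefore depends continuously in $L^2$ on $r\in[0,1]$. Away from the origin it is smooth with rapidly decreasing derivatives, uniformly in $r$, and as before it is not $C^{m-1}$ near the origin. We let $\mathcal E$ consist of the functions $R_{k_0j}E_{k_0}$, $r\in[0,1]$.

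Since $u\in L^1$, the maximum
$$
S=\max_z\frac1{\omega(z)}\int_{B(z,1)}|u|
$$
is attained at some $z_*$. Let $\zeta$ be a smooth function with compact support in $B(0,\delta)$ and $\zeta(0)=1$. By separation, $\lambda_i=\int u_{k_i}\,(\cL_{k_i}\zeta)(\cdot-s_i)$. Away from the origin, the convolution kernel of $\cL_k$ is given by \eqref{eq:green} with $-\alpha_k$ in place of $\alpha_k$, and it vanishes if $\alpha_k$ is even. So $|\cL_k\zeta(t)|$ is at most $Ce^{-\kappa_k|t|}$ in case (i), and at most $C(1+|t|)^{-d-\alpha_k}$, uniformly in $r$, in case (iii). As $\alpha_k>d/2$, we obtain $|\lambda_i|\le CS\omega(s_i)$ in both cases. Inserting this in \eqref{eq:param} gives three estimates:
\begin{itemize}
\item the $C^m(B)$ norm of $u$, after $\lambda_0E_{k_0}$ is subtracted from component $k_0$, is at most $CS$;
\item $\|u\|_{L^2(B(z_*,1))}\le CS\omega(z_*)$;
\item $|\nabla u|\le C_\varrho S\omega(z_*)$ at the points of $B(z_*,2)$ at distance at least $\varrho$ from $s_0,\dots,s_n$.
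\end{itemize}

By the first estimate, it remains to show that $S\le A\|\lambda\|_V$. The ball $B(z_*,2)$ contains a bounded number of sites. By the second estimate and the Cauchy--Schwarz inequality, we can fix $\varrho$ so small that the $2\varrho$-neighbourhood of the sites carries at most half of $\int_{B(z_*,1)}|u|=S\omega(z_*)$. Hence $|u|\ge cS\omega(z_*)$ at some point of $B(z_*,1)$ outside this neighbourhood. By the third estimate, some component of $h_\lambda$ has modulus at least $cS\omega(z_*)$ on a whole cube $Q\subset B(z_*,2)$ from the grid of side $1/L$, where $L$ is a fixed integer. Writing $z_Q$ for the centre of $Q$,
$$
\|\lambda\|_V^2\ge cS^2W,\qquad W=\inf_{l,Q}\omega(z_Q)^2V_l(Q),
$$
where the infimum is over all components and all cubes of the grid.

In case (i), independence gives $\pP\{V_l(Q)\le w\}^{L^d}\le\pP\{V_l([0,1]^d)\le L^dw\}$. So $\pP\{V_l(Q)\le w\}\le Cw^\gamma$ with $\gamma=\beta/L^d$. In case (iii), the same bound holds with $\gamma=2$, uniformly in $r$, by \eqref{eq:small} and \eqref{eq:nig}. In both cases $\sum_Q\omega(z_Q)^{-2\gamma}<\infty$, and a union bound gives $\pP(W<w)\le Cw^\gamma$. Thus $A=CW^{-1/2}$ is tight, and (B) holds.
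\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
We use that normalised kriging errors tend weakly to zero, an idea that goes back to \citet{stein}. Let $\lambda=\lambda^{(n)}$, with $\lambda_0=1$, give the kriging error of the Gaussian model, let $\tau_n^2$ be its variance in that model, and put $f_n=u_\lambda/\tau_n$. Equip $L^2(\R^d;\R^p)$ with the inner product $\int f^\top\Sigma g$, where $\Sigma=R\diag(b)R^\top$. Then $f_n$ has norm one and is orthogonal to the kernels of the first $n$ observations. It lies in the closed span of the kernels of all observations, since translation is continuous in $L^2$ and $s_0$ is a limit point. Hence $f_n\to0$ weakly.

Let $\chi\in C_c^\infty$ satisfy $0\le\chi\le1$ and $\chi(0)=1$, and put $\lambda_i'=\{1-\chi(s_i)\}\lambda_i$. Then $\lambda_0'=0$, so $u_{\lambda'}$ is orthogonal to $f_n$. Moreover, $u_{\lambda'}=(1-\chi)u_\lambda+Tu_\lambda$, where $T$ is diagonal with entries $\chi-\cL_k^{-1}\chi\cL_k$. In the Fourier domain, these entries have kernels bounded by
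$$
C|\hat\chi(\xi-\xi')|\,(1+|\xi-\xi'|)^{\alpha_k+1}/(1+|\xi|).
$$
Restricting to $|\xi|\le L$ gives Hilbert--Schmidt operators, with a remainder of norm $O(1/L)$ by Young's inequality. So $T$ is compact, $Tf_n\to0$, and $\int(1-\chi)f_n^\top\Sigma f_n\to0$. The functions $g_{n,l}=h_{\lambda,l}^2/\tau_n^2$ thus have bounded integrals, and their integrals outside any ball $B(0,\varrho)$ tend to zero.

Consider the integral of $g_{n,l}$ against the atoms of $V_l$. The atoms of weight at most $w_0$ contribute at most $C\int_{(0,w_0]}w\,\Pi_l(\mathrm dw)$ in expectation, and the atoms outside $B(0,\varrho)$ contribute $o(1)$ in expectation. The probability that there are any other atoms is at most $|B(0,\varrho)|\,\Pi_l(w_0,\infty)$. Letting $n\to\infty$, then $\varrho\to0$, and then $w_0\to0$, we conclude that $\|\lambda\|_V^2/\tau_n^2\to1$ in probability.

Given $(V,y)$, the error $\sum\lambda_iy_i$ has a law $\pN(M_n,\tau^2(V))$, where
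$$
\tau_n^2\le\tau^2(V)\le\|\lambda\|_V^2,\qquad\E(M_n^2\mid V)=\|\lambda\|_V^2-\tau^2(V).
$$
Its total variation distance to $\pN(0,\tau_n^2)$ therefore tends to zero in probability, and hence in mean. Averaging over $V$ given $y$ proves that $\E\,\TV(P_y,Q_y)\to0$. The necessity in the last statement follows from Theorem~\ref{thm:levy}(ii).
\end{proof}

\begin{thebibliography}{99}
\bibitem[B{\aa}nkestad et~al.(2020)]{bankestad} B{\aa}nkestad, M., J. Sj\"olund, J. Taghia, and T. Sch\"on (2020). The elliptical processes: a family of fat-tailed stochastic processes. Preprint, arXiv:2003.07201.

\bibitem[Bevilacqua and Araya(2026)]{bevilacqua} Bevilacqua, M. and H. Araya (2026). Kriging beyond Gaussianity: fixed-domain asymptotic optimality. Preprint, arXiv:2610.24115.

\bibitem[Bolin(2014)]{bolin14} Bolin, D. (2014). Spatial Mat\'ern fields driven by non-Gaussian noise. {\em Scand. J. Statist.} 41, 557--579.

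\bibitem[Bolin et~al.(2026)]{ngme} Bolin, D., X. Jin, A.~B. Simas, and J. Wallin (2026). A unified and computationally efficient non-Gaussian statistical modeling framework. Preprint, arXiv:2602.23987.

\bibitem[Bolin and Wallin(2020)]{bw} Bolin, D. and J. Wallin (2020). Multivariate type G Mat\'ern stochastic partial differential equation random fields. {\em J. Roy. Statist. Soc. Ser. B} 82, 215--239. arXiv:1606.08298.

\bibitem[Combes and Thomas(1973)]{combes} Combes, J.~M. and L. Thomas (1973). Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. {\em Comm. Math. Phys.} 34, 251--270.

\bibitem[Dell'Oro et~al.(2026)]{delloro} Dell'Oro, L., C. Gaetan, and T. Opitz (2026). Continuous mixtures of Gaussian processes as models for spatial extremes. Preprint, arXiv:2602.09512.

\bibitem[Komaki(1996)]{komaki} Komaki, F. (1996). On asymptotic properties of predictive distributions. {\em Biometrika} 83, 299--313.

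\bibitem[Pinelis(2011)]{pinelis} Pinelis, I. (2011). Exact bounds on the closeness between the Student and standard normal distributions. Preprint, arXiv:1101.3328.

\bibitem[Rajput and Rosi\'nski(1989)]{rajput} Rajput, B.~S. and J. Rosi\'nski (1989). Spectral representations of infinitely divisible processes. {\em Probab. Theory Related Fields} 82, 451--487.

\bibitem[R{\o}islien and Omre(2006)]{roislien} R{\o}islien, J. and H. Omre (2006). T-distributed random fields: a parametric model for heavy-tailed well-log data. {\em Math. Geol.} 38, 821--849.

\bibitem[Stein(1988)]{stein} Stein, M.~L. (1988). Asymptotically efficient prediction of a random field with a misspecified covariance function. {\em Ann. Statist.} 16, 55--63.

\bibitem[Wallin and Bolin(2015)]{wallin} Wallin, J. and D. Bolin (2015). Geostatistical modelling using non-Gaussian Mat\'ern fields. {\em Scand. J. Statist.} 42, 872--890.

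\bibitem[Wendland(2005)]{wendland} Wendland, H. (2005). {\em Scattered Data Approximation}. Cambridge University Press.

\bibitem[Zellner(1986)]{zellner} Zellner, A. (1986). Bayesian estimation and prediction using asymmetric loss functions. {\em J. Amer. Statist. Assoc.} 81, 446--451.
\end{thebibliography}

\end{document}
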